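\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\LL}{\mathbb L}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\ms}{\mathsf}
\newcommand{\mr}{\mathrm}
\newcommand{\WF}{\mathbf W_F}
\newcommand{\IF}{\mathbf I_F}
\newcommand{\PF}{\mathbf P_F}
\newcommand{\tW}{\widetilde W}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ind}{\operatorname{ind}}
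\newcommand{\II}{\operatorname{I}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Sc}{\mathrm{sc}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\af}{\mathrm{aff}}
\newcommand{\Xo}{\mathfrak X^0}
\newcommand{\Xnr}{\mathfrak X_{\mathrm{nr}}}
\newcommand{\enuma}[1]{\begin{enumerate}[\textup{(}a\textup{)}] #1 \end{enumerate}}

\begin{document}

\title[The non-singular depth-zero correspondence]{A short proof of the local
Langlands correspondence for non-singular depth-zero representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solleveld and Xu matched the irreducible depth-zero representations with
non-singular cuspidal support, of an arbitrary reductive $p$-adic group, with
enhanced L-parameters. We give a shorter proof of this theorem and of its
categorical form, in the same generality. One finite group of monomial matrices
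replaces the splittings that were constructed type by type on both sides of the
correspondence. The parameters of the Hecke algebras are compared by a
calculation with Gauss sums in relative rank one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\textbf{Background and main results.}\\
Let $G$ be a connected reductive group over a non-archimedean local field $F$,
given as a rigid inner twist of a quasi-split group. The local Langlands
correspondence (LLC) should match the irreducible smooth $G$-representations
with enhanced L-parameters. In depth zero, DeBacker and Reeder \cite{DR} did
this for the supercuspidal representations built from characters in general
position, and Kaletha \cite{Kal1,Kal2} for non-singular characters. Solleveld
and Xu \cite{SX} then treated all representations with such cuspidal support.
We reprove their theorem. As in \cite{SX}, nothing is assumed about the
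characteristic of $F$, its residue field or the ramification of $G$.

Let $\Irr^0(G)_{ns}$ be the set of irreducible depth-zero representations with
non-singular cuspidal support. Let $\Phi^0_e(G)_{ns}$ be the set of classes of
$G$-relevant enhanced L-parameters which are trivial on wild inertia and whose
cuspidal support is trivial on $\mr{SL}_2(\C)$. We write $\Xo(G)$ for the group
of classes in $H^1(\WF,Z(G^\vee))$ that have depth zero on all maximal tori,
and also for the associated group of characters of $G$.

\begin{thmintro}\label{thm:1} \textup{(\cite[Theorem 1]{SX}; see \S\ref{sec:LLC})}\\
There is a bijection $\Irr^0(G)_{ns}\to\Phi^0_e(G)_{ns}$,
$\pi\mapsto(\varphi_\pi,\rho_\pi)$, with inverse
$(\varphi,\rho)\mapsto\pi(\varphi,\rho)$, and likewise for every Levi subgroup
$M$ of $G$, such that the following hold.
\enuma{
\item The parameter $\varphi_\pi$ is independent of all choices.
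\item The bijection is $\Xo(G)$-equivariant.
\item $Z(G)$ acts on $\pi$ by the character that Langlands attaches to $\varphi_\pi$.
\item Tempered representations correspond to bounded parameters.
\item Essentially square-integrable representations correspond to discrete parameters.
\item The bijections for $G$ and its Levi subgroups intertwine the two cuspidal
support maps.
\item For a parabolic subgroup $P=MU$ and a bounded
$(\varphi,\rho^M)\in\Phi^0_e(M)_{ns}$,
\[
\II_P^G\pi^M(\varphi,\rho^M)\cong\bigoplus\nolimits_\rho
\Hom_{S_\varphi^{M+}}(\rho,\rho^M)\otimes\pi(\varphi,\rho),
\]
summed over the $\rho$ for which $(\varphi,\rho)$ and $(\varphi,\rho^M)$ have
conjugate cuspidal supports.
\item Let $(\varphi,\rho)\in\Phi^0_e(G)_{ns}$ and $\varphi=\chi\varphi_b$, with
$\varphi_b\in\Phi(M)$ bounded and $\chi:M\to\R_{>0}$ strictly positive for $P$.
Then $\II_P^G(\chi\otimes\pi^M(\varphi_b,\rho))$ is a standard representation,
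with Langlands quotient $\pi(\varphi,\rho)$.
\item The $p$-adic Kazhdan--Lusztig conjecture \cite[Conjecture 8.11]{Vog} is
true for these representations.
}
\end{thmintro}

Let $q$ be the order of the residue field, and let $\mc H(\mf s^\vee,q^{1/2})$ be
the twisted affine Hecke algebra that \cite{AMS3} attaches to a Bernstein
component $\mf s^\vee$ of $\Phi^0_e(G)_{ns}$. A subscript fl means finite length.

\begin{thmintro}\label{thm:2} \textup{(\cite[Theorem 2]{SX}; see \S\ref{sec:equiv})}\\
The categories $\Rep^0_{\mr{fl}}(G)_{ns}$ and
$\bigoplus_{\mf s^\vee}\Mod_{\mr{fl}}\text{-}\mc H(\mf s^\vee,q^{1/2})$ are
equivalent, compatibly with parabolic induction, parabolic restriction and
$\Xo(G)$.
\end{thmintro}

By general results of \cite{Sol1,AMS3}, both categories are assembled from
twisted graded Hecke algebras. Such an algebra is determined by a central
extension of a finite group and by its reducibility points in rank one. So the
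real content of both theorems is a statement about supercuspidal representations.

\begin{thmintro}\label{thm:3} \textup{(see Theorems \ref{thm:cusp} and \ref{thm:red})}\\
For each Levi subgroup $L$ of $G$ there is a bijection
$\tau\mapsto(\varphi,\rho)$ from $\Irr^0_{\mr{cusp}}(L)_{ns}$ to
$\Phi^0_{\mr{cusp}}(L)_{ns}$, equivariant for $W(G,L)\ltimes\Xo(L)$. The central
extensions of $W(G,L)_\tau$ defined by $\tau$ and by $\rho$ are isomorphic. If
$L$ is maximal in $G$ and no twist of $\tau$ by a character of $G$ is unitary,
then $\II_P^G\tau$ is reducible exactly when Frobenius has the eigenvalue $q$
on $\mr{Lie}(G^\vee)^{\varphi(\IF)}$.
\end{thmintro}

\textbf{Strategy and earlier work.}\\
The reduction to graded Hecke algebras and the derivation of (a)--(i) follow the
plan of \cite{SX}, though no statement from that paper is used. Our proof of
Theorem \ref{thm:3} is different, in three respects.
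\begin{itemize}
\item The comparison of central extensions is the hardest step in \cite{SX}. It
needs four splitting theorems, each proved by passing to simple groups and
running through Dynkin types. We lift Frobenius to a monomial matrix. Its
centralizer maps to the normalizers of the tori on both sides and permutes
certain eigenlines. This takes a few lines (Lemma \ref{lem:C}) and yields all
the comparisons at once (Proposition \ref{prop:line}).
\item The same lemma gives an equivariant parametrization of Deligne--Lusztig
packets. So we need neither the geometric intertwining operators nor the
coherent splittings of \cite{Kal2}.
\item In \cite{SX} the $q$-parameters come from an analysis of Morris's algebras
in all ranks, a theorem of Lusztig and Yun, and the LLC for principal series of
quasi-split groups. We compute a single eigenvalue in rank one. Our one
substantial input that does not appear in \cite{SX} is the Lusztig--Shoji
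theorem on Green functions, used in Appendix \ref{app}.
\end{itemize}

Several ideas are borrowed. Our monomial group is a quotient of the extended
Coxeter group of Tits \cite{Tits}, studied as a universal normalizer in
\cite{DW}, and the treatment by orbits of roots goes back to Langlands and
Shelstad \cite{LS}. For Sylow tori, extensions of characters to normalizers were
constructed by Sp\"ath, see \cite{Spa}. Formula \eqref{eq:tau} is modelled on
\cite{Kal2}, and the scalar in \eqref{eq:action} on Kaletha's correspondence for
disconnected tori \cite{Kal3}. Whittaker vectors serve to normalize operators in
\cite{Kal2,SX} as well. The reducibility criterion is predicted by Langlands'
conjecture on Plancherel measures. See \cite{Lust} for inner forms of
$\mr{GSp}_4$, and \cite{Oha} for the $q$-parameters of general depth-zero blocks.\\

\textbf{Outlook.}\\
Here, as in \cite{SX}, the enhancement $\rho_\pi$ depends on choices, and
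character identities are not addressed. Abe and Ohara \cite{AO} describe the
obstruction to dropping ``finite length'' for supercuspidal blocks. Mishra
\cite{Mis} takes Theorem \ref{thm:1} as input for blocks of positive depth.\\

\textbf{Conventions.}\\
The residue field is $k$, its characteristic is $p$ and $k_d$ is its extension of
degree $d$. We write $\breve F$ for the completed maximal unramified extension of
$F$ and $\WF\supset\IF\supset\PF$ for the Weil, inertia and wild inertia groups.
We fix an arithmetic Frobenius element $\sigma\in\WF$. Class field theory sends
it to a uniformizer. For an $F$-group $\mc G$ we put $G=\mc G(F)$ and
$\breve G=\mc G(\breve F)$. Groups over $k$ are printed sans serif. Parabolic
induction is normalized, a subscript on a group often indicates a stabilizer,
and $\doteq$ means equality up to a positive factor.

\section{Monomial lifts of Weyl groups}\label{sec:mon}

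Let $W$ be a finite Coxeter group, with root system $\Sigma$ of unit vectors and
positive roots $\Sigma^+$. Let $\Out$ be a group that acts on it by diagram
automorphisms. For $\beta\in\Sigma^+$ let $e_\beta$ be the basis vector of
$\C^{\Sigma^+}$, and put $e_{-\beta}=\sqrt{-1}\,e_\beta$. Define
\[
\tW=\{c\in\mr{GL}(\C^{\Sigma^+}):\text{ for some }w\in W,\
ce_\beta=\pm e_{w\beta}\text{ for all }\beta\in\Sigma\}.
\]
This is an extension of $W$ by the group generated by the sign changes
$\epsilon_\beta$ of the lines $\C e_\beta$. The lifts
$m_w:e_\beta\mapsto e_{w\beta}$ $(\beta>0)$ satisfy
$m_wm_{w'}=(\prod\epsilon_\beta)m_{ww'}$, where the product is over the $\beta>0$
with $w^{-1}\beta<0<(ww')^{-1}\beta$. The Tits lifts in a pinned reductive group
obey the same rule, with $\beta^\vee(-1)$ for $\epsilon_\beta$
\cite[Lemma 2.1.A]{LS}. So they define a homomorphism $n$ from $\tW\rtimes\Out$
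to the normalizer of the torus, extended by $\Out$. On $\tW$ it factors through
the simply connected cover.

The same holds if $W$ is the subgroup of a Weyl group fixed by some pinned
automorphisms. Then $n(\epsilon_\beta)=\prod\alpha^\vee(-1)$, over the roots
$\alpha$ whose restriction has direction $\beta$, and $n(\tW)$ is fixed by those
automorphisms.

A \emph{block} of $\phi\in\tW\rtimes\Out$ is an orbit $B$ of
$\langle\phi,-1\rangle$ in $\Sigma$. It is \emph{symmetric} if it is a single
$\phi$-orbit. If $|B|=2d$, then $\phi$ permutes the $d$ lines $\C e_\beta$
$(\beta\in B)$ cyclically. So $\phi^d$ acts on their sum by a scalar, which is
$\pm\sqrt{-1}$ if $B$ is symmetric and $\pm1$ if not. We call $\phi$
\emph{standard} if the sign is $+$ for every block. We write $\bar\phi$ for the
image of $\phi$ in $W\rtimes\Out$.

\begin{lem}\label{lem:C}
\enuma{
\item Every element of $W\rtimes\Out$ has a standard lift. If $\phi,\phi'$ are
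standard and $w\bar\phi w^{-1}=\bar\phi'$, then some lift of $w$ conjugates
$\phi$ to $\phi'$.
\item Let $\phi$ be standard and let $C_0$ be the group of products of sign
changes that commute with $\phi$. There are lines $\ell_\vartheta$, indexed by
the characters $\vartheta$ of $C_0$, with an action
$c:\ell_\vartheta\to\ell_{c\vartheta}$ of the centralizer of $\phi$, such that
$C_0$ acts on $\ell_\vartheta$ by $\vartheta$.
}
\end{lem}
\begin{proof}
(a) Multiplying $\phi$ by $\epsilon_\beta$ changes the sign of the block of
$\beta$ and of no other block. So standard lifts exist. Two standard lifts of one
element differ by an even number of sign changes in each block, hence they are
conjugate by sign changes. Finally, conjugates of standard elements are standard.

(b) In the span of a block $B$ let $\ell_B$ be the eigenline of $\phi$ with
eigenvalue $\exp(\pi\sqrt{-1}/|B|)$ if $B$ is symmetric, and $1$ if not. An
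element $c$ that commutes with $\phi$ maps $\ell_B$ to $\ell_{cB}$. The group
$C_0$ has a basis consisting of the elements
$\epsilon_B=\prod_{\beta\in B\cap\Sigma^+}\epsilon_\beta$, and $\epsilon_B$ is $-1$
on $\ell_B$ and $1$ on the other lines. Take
$\ell_\vartheta=\bigotimes_{\vartheta(\epsilon_B)=-1}\ell_B$.
\end{proof}

For a standard parabolic subgroup $W_J$ we identify $\tW_J$ with the group
generated by the $m_w$ with $w\in W_J$. It permutes the $e_\beta$ with
$\beta\in\Sigma^+\setminus\Sigma_J$ without signs.

The next lemma is only needed in \S\ref{sec:red}.

\begin{lem}\label{lem:sign}
Let $\nu$ be a root of a pinned complex reductive group with Weyl group $W$.
Write $\langle\nu,\beta\rangle$ for its value on the coroot attached to
$\beta\in\Sigma$, and $V_j$ for the span of the $e_\beta$ with
$\langle\nu,\beta\rangle=j$. If $c\in\tW\rtimes\Out$ fixes $\nu$, then $n(c)$
acts on the root line of $\nu$ by $\prod_{j>0}\det(c|V_j)^j$.
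\end{lem}
\begin{proof}
Both sides are sign characters of the stabilizer of $\nu$, and we may take $\nu$
dominant. The stabilizer is then generated by the $\epsilon_\beta$, the $m_s$
with $s$ a simple reflection fixing $\nu$, and diagram automorphisms. On
$\epsilon_\beta$ both sides are $(-1)^{\langle\nu,\beta\rangle}$. For the other
generators we may assume that the root system is irreducible and that $c$ acts
on it as an involution.

The right side is then the sign of the permutation $c$ of the $\beta$ with
$\langle\nu,\beta\rangle$ odd and positive. The involution $-s_\nu$ acts freely on
this set and commutes with $c$. So the sign is $-1$ to the number of pairs
$\{\beta,-s_\nu\beta\}$ whose members are exchanged by $c$. For $c=m_s$ these
pairs lie in a subsystem of rank two. Their number is odd only if $\nu$ is a
short root in $B_2$, and this is also when $n(c)$ acts by $-1$. For a diagram
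involution they are the decompositions $\nu=\beta+c\beta$. There is one in type
$A_{2r}$ and none otherwise, and again this is when $n(c)$ acts by $-1$.
\end{proof}

\section{Deligne--Lusztig packets}\label{sec:DL}

Let $\theta_0$ be a character of $\ms T(k)$, for a $k$-torus $\ms T$. For a
cocharacter $b$ with field of definition $k_d$ put
$\theta_b=\theta_0\circ N_{k_d/k}\circ b$, a character of $k_d^\times$. We call $b$
\emph{singular} if $\theta_b=1$. Consider triples $(\ms L,\ms T,\theta_0)$, where
$\ms T$ is an elliptic maximal torus of a connected reductive $k$-group $\ms L$
and no coroot is singular.

\begin{lem}\label{lem:kappa}
One can attach to each triple a representation $\kappa$ of $\ms L(k)$, and to
each isomorphism $f$ of triples an $f$-equivariant isomorphism $a(f)$ of these
representations, such that:
\enuma{
\item $a(ff')=a(f)a(f')$.
\item The resulting representation of $\ms L(k)\rtimes\ms T_\ad(k)$ is the
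Deligne--Lusztig representation $\pm R(\theta_0\boxtimes1)$. In particular
$\kappa=\pm R_{\ms T}^{\ms L}\theta_0$, and $\kappa(t)=\theta_0(t)a(t)$ for
$t\in\ms T(k)$.
\item The space of $\kappa$ and the maps $a(f)$ depend only on the pullbacks of
the triples to $\ms L_\Sc$.
}
\end{lem}
\begin{proof}
The centre of $\ms L\rtimes\ms T_\ad$ is isomorphic to $\ms T$, so it is connected.
Hence $\theta_0\boxtimes1$ is in general position, and $\pm R(\theta_0\boxtimes1)$
is irreducible, cuspidal and generic \cite[5.16, 6.8, 8.3, 10.7]{DL}. Since
$\ms L(k)=\ms L_\Sc(k)\ms T(k)$, the last formula in (b) reduces us to simply
connected groups. By transport of structure it suffices to take one triple in
each isomorphism class, and to extend the action of $\ms T_\ad(k)$ to its
automorphism group.

Let $\Out$ be the full group of diagram automorphisms and put
$\ms L^+=\ms L\rtimes\Out$. We realize $(\ms L,\ms T)$, and with it a $k$-form of
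$\ms L^+$, by twisting the split Frobenius with $n(\phi)$ for a standard $\phi$.
Let $N^+$ be the stabilizer of $(\ms T,\theta_0)$ in $\ms L^+(k)$. By Lemma
\ref{lem:C}(a), it is generated by $\ms T(k)$ and elements $n(c)$ with
$c\phi=\phi c$. By Lemma \ref{lem:C}(b) with $\vartheta=\theta_0\circ n$, the
character $\theta_0$ extends to a character $\theta^+$ of $N^+$.

By Lang's theorem $\ms L^+(k)=\ms L(k)\rtimes\Out'$, where $\Out'$ preserves a
rational pinning and hence a generic character. For $g=lo\in N^+$, with
$l\in\ms L(k)$ and $o\in\Out'$, there is an operator $a'(g)$ on
$\pm R(\theta_0\boxtimes1)$ that implements conjugation by $g$, unique up to a
scalar. Normalize it so that $\kappa(l)^{-1}a'(g)$ is the identity on the line of
Whittaker vectors. Then $a'$ is multiplicative and equals $\kappa$ on $\ms T(k)$.
So $a=a'/\theta^+$ agrees on $\ms T(k)$ with the action of $\ms T_\ad(k)$. Together
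they define an action of $(\ms T_\ad(k)\rtimes N^+)/\ms T(k)$, which is the
automorphism group of the triple.
\end{proof}

Let $\mc T$ be a maximal $F$-torus of $\mc G$ which is \emph{maximally
unramified}, that is, contains a maximal $\breve F$-split torus. Let $\mc L$ be the
Levi subgroup in which $\mc T$ is elliptic. Then $\mc T$ determines a vertex of
the reduced building of $L$ \cite[Lemma 3.4.3]{Kal1}. Let $K$ be the parahoric
subgroup of this vertex, $\ms L$ its reductive quotient and $\ms T\subset\ms L$ the
reduction of $\mc T$. Let $\Phi^\vee\subset X_*(\ms T)$ be the set of relative
coroots of $\mc G$ over $\breve F$. A depth-zero character $\theta$ of $T$ gives a
character $\theta_0$ of $\ms T(k)$. It is \emph{non-singular} if no coroot of
$\mc L$ in $\Phi^\vee$ is singular.

For such $\theta$, the formula $\kappa_\theta(t)=\theta(t)a(t)$ extends $\kappa$
from $K$ to $KT$. This is the usual action on the cohomology of the
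Deligne--Lusztig variety. The \emph{packet} $\Pi(L,T,\theta)$ is the set of
constituents of $\ind_{KT}^L\kappa_\theta$, and by definition
$\Irr^0_{\mr{cusp}}(L)_{ns}$ is the union of these packets.

Put $N=N_G(T)$ and $N_L=N\cap L$. The group $N$ acts on the family of spaces
$\Pi_\theta=\ind_K^L\kappa$ by $(g\cdot f)(l)=a(g)f(g^{-1}lg)$. For $g\in N_L$ this
is right translation by $g$, composed with the $L$-homomorphism
$a^L(g)f(l)=a(g)f(g^{-1}l)$. If $\varrho$ is an irreducible representation of
$N_{L,\theta}$ on which $T$ acts by $\theta$, we form the coinvariants for
$a^L\otimes\varrho$:
\begin{equation}\label{eq:tau}
\tau(\theta,\varrho)=(\Pi_\theta\otimes\varrho)_{N_{L,\theta}}.
\end{equation}
It has central character $\theta|_{Z(L)}$, so it is unitary if and only if
$\theta$ is.

\begin{prop}\label{prop:packet}
Formula \eqref{eq:tau} gives a bijection from the $L$-conjugacy classes of triples
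$(T,\theta,\varrho)$ to $\Irr^0_{\mr{cusp}}(L)_{ns}$. The representations
$\tau(\theta,\varrho)$ with fixed $(T,\theta)$ form $\Pi(L,T,\theta)$.
\end{prop}
\begin{proof}
Since $\kappa$ is cuspidal, $\Pi_\theta$ is a progenerator of a sum of
supercuspidal blocks, and only elements that fix the vertex intertwine $\kappa$
\cite[\S6]{MP}. Maximal tori of $\ms L$ lift uniquely up to conjugacy \cite{DeB}.
So by the orthogonality relations \cite[6.8]{DL}, these blocks determine the
$L$-conjugacy class of $(T,\theta_0)$. For the same reason, the space of
endomorphisms of $\Pi_\theta$ supported on a coset $lK$ has dimension
$|(N_{L,\theta_0}\cap lK)/(T\cap K)|$.

The corresponding operators $a^L(g)$ are linearly independent. It suffices to see
this for $l=1$. Then they are eigenvectors for conjugation by $a(\ms T_\ad(k))$,
and the eigencharacters are distinct because $\theta_0\boxtimes1$ is in general
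position. Hence $\End_L(\Pi_\theta)$ is the quotient of $\C[N_{L,\theta_0}]$ in
which $T\cap K$ acts by $\theta^{-1}$. Its irreducible modules are described by
Clifford theory with respect to $T$, which gives the bijection. The last claim
holds because $(\Pi_\theta\otimes\theta)_T=\ind_{KT}^L\kappa_\theta$.
\end{proof}

\section{Tori and supercuspidal L-parameters}\label{sec:tori}

\subsection{Preliminaries}

Fix a finite Galois extension $E/F$ that splits all maximally unramified maximal
tori of the inner forms of $\mc G$. Fix a uniformizer $\varpi$ of
$\breve E=E\breve F$ with $\sigma(\varpi)=\varpi$. For a torus $\mc S$ split by $E$
define
\[
\iota:X_*(\mc S)\to\breve S,\quad\iota(\nu)=N_{\breve E/\breve F}(\nu(\varpi)),
\qquad D(\mc S)=\{(t,\nu):\sigma(t)t^{-1}=\iota(\nu)\}.
\]
The map $\iota$ is functorial and commutes with $\sigma$. By \cite{Kot} it induces
an isomorphism of coinvariants
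\begin{equation}\label{eq:Kot}
X_*(\mc S)_{\WF}\cong\breve S_\sigma .
\end{equation}
Let $\theta_z$ be the character of $S$ attached by Langlands to a cocycle
$z\in Z^1(\WF,S^\vee)$. It has depth zero if and only if $z$ is cohomologous to a
cocycle trivial on $\PF$ \cite[Proposition 1.3]{SX2}. For $u\in S^\vee$ put
$\partial u(w)=u\,w(u)^{-1}$. We need Langlands' duality at the level of cocycles,
which is known from \cite[\S A.3]{KS} and \cite{Kot}.

\begin{lem}\label{lem:pair}
There is a bimultiplicative pairing $Z^1(\WF,S^\vee)\times D(\mc S)\to\C^\times$,
functorial in $\mc S$, such that $\langle z,(t,0)\rangle=\theta_z(t)$ and
$\langle\partial u,(t,\nu)\rangle=\nu(u)$.
\end{lem}
\begin{proof}
Put $\Delta=\mr{Gal}(E/F)$ and $D_1=D(\mr{Res}_{E/F}\mathbb G_m)$. The functor
$\mc S\mapsto\breve S$ is exact, and so is $D$ by \eqref{eq:Kot}. Hence
$D(\mc S)=D_1\otimes_{\Z[\Delta]}X_*(\mc S)$. The 2-extension
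$E^\times\to D_1\to\Z[\Delta]\to\Z$ maps to
\[
E^\times\to(E\otimes_F\breve F)^\times\xrightarrow{\sigma-1}
(E\otimes_F\breve F)^\times\to\Z,
\]
which represents the fundamental class, up to a universal sign
\cite[XIII, \S5]{Ser}. So $D_1$ receives the universal 1-cocycle of the relative
Weil group $\mathbf W_{E/F}$ with values in a $\Delta$-module. A cocycle $z$ thus
gives an element of $\Hom_\Delta(D_1,S^\vee)=\Hom(D(\mc S),\C^\times)$. On $S$ this
is $\theta_z$: for induced tori by class field theory, and in general by embedding
$\mc S$ in an induced torus. The cocycle $\partial u$ gives $\nu(u)^{\pm1}$. The
sign can be read off when $E$ and $z$ are unramified. Then the value at
$(\iota(\lambda),\sigma\lambda-\lambda)$ is $(\sigma\lambda)(z(\sigma))$, so the
sign is $+$.
\end{proof}

\subsection{Frames}

Let $\mc G^*$ be the pinned quasi-split inner form of $\mc G$, with torus
$\mc T^*$. From now on $W$ is the group of $\IF$-fixed elements of its absolute
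Weyl group and $\Out=\langle\sigma\rangle$. Section \ref{sec:mon} gives
homomorphisms $n$ for $\mc G^*$ and $n^\vee$ for $G^\vee$.

Let $\mc Z$ be the finite central subgroup used in the rigidification. We write
$\bar G^\vee$ and $\bar T^\vee$ for the duals of $\mc G/\mc Z$ and $\mc T^*/\mc Z$.
A superscript $+$ denotes the preimage in $\bar G^\vee$ of the $\WF$-invariants in
$G^\vee$, and $S_\varphi^+$ is the centralizer of $\varphi$ in $\bar G^\vee$. The
rigid twist gives a character $\zeta_G$ of $\pi_0(Z(\bar G^\vee)^+)$. An
enhancement $\rho\in\Irr(\pi_0(S_\varphi^+))$ is \emph{relevant} if
$Z(\bar G^\vee)^+$ acts on it by $\zeta_G$. Fix an extension $\zeta$ of $\zeta_G$ to
an algebraic character of $Z(\bar G^\vee)$.

An element $\phi\in\tW\sigma$ defines an $F$-form $\mc T_\phi$ of
$\mc T^*_{\breve F}$, on which $\sigma$ acts as $\phi$. A \emph{frame} is a pair
$(\phi,\mu)$ such that:
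\begin{itemize}
\item $\phi\in\tW\sigma$ is standard;
\item $\mu\in X^*(\bar T^\vee)$ extends $\zeta$, and its restriction $\eta$ to
$\bar T_\phi^{\vee,+}$ has finite order.
\end{itemize}
Every finite order character $\eta$ of $\bar T_\phi^{\vee,+}$ that extends $\zeta_G$
occurs in this way. Such characters exist, for instance when $\mc T_\phi$ is
elliptic. We write $C$ for the centralizer of $\phi$ in $\tW$.

Enlarge $\breve G^*$ by elements $\iota(\mu)$ for $\mu\in X_*(\mc T^*/\mc Z)$, which
act on it through $\mc T^*/\mc Z$ and extend the homomorphism $\iota$ on
$X_*(\mc T^*)$. To a frame we attach the Frobenius element
$f_{\phi,\mu}=\iota(\mu)n(\phi)$. All these elements have trivial Newton point and
lie in one coset of $\breve G^*_\Sc$. By Kottwitz's classification of basic
elements \cite{Kot}, they are $\breve G^*_\Sc$-conjugate and define the inner twist
with invariant $\zeta$, which is $\mc G$. We fix one identification. Each frame
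then identifies $G$, up to inner automorphisms, with the centralizer of
$f_{\phi,\mu}$ in $\breve G^*$. Thereby it embeds $\mc T=\mc T_\phi$ in $\mc G$.

\begin{lem}\label{lem:frame}
This gives a bijection between the $W$-orbits of pairs $(\bar\phi,\eta)$ and the
$G$-conjugacy classes of maximally unramified maximal tori. Moreover
\[
N=\{t\,n(c):c\in C,\ (t,c\mu-\mu)\in D(\mc T)\},
\]
and the image of $N$ in $W$ is the stabilizer of $(\bar\phi,\eta)$.
\end{lem}
\begin{proof}
Such a torus is $\breve G^*_\Sc$-conjugate to $\mc T^*$. So it gives a Frobenius
element $t\,\iota(\mu)n(\phi)$ with $t\in\breve T^*_\Sc$, with $\phi$ standard and
with $\mu$ extending $\zeta$. By \eqref{eq:Kot} for $\mc T_\Sc$ we can absorb $t$ in
$\mu$. The Newton point is trivial, so $\eta$ has finite order.

Two frames give conjugate tori if and only if their Frobenius elements are
conjugate under the normalizer of $\mc T^*$. By Lemma \ref{lem:C}(a) a conjugating
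element has the form $t\,n(c)$ with $c\phi c^{-1}=\phi'$. Such an element conjugates
$f_{\phi,\mu}$ to $f_{\phi',\mu'}$ exactly when
$\phi'(t)t^{-1}=\iota(c\mu-\mu')$. By \eqref{eq:Kot} this can be solved for $t$
exactly when $c\eta=\eta'$.
\end{proof}

\subsection{Parameters}

After conjugation by $\tW$ we may assume that $\mc L$ is standard and that
$\phi\in\tW_L\sigma$. Define $j_\phi:\WF\to{}^LL$ as the inclusion on $\IF$, with
$j_\phi(\sigma)=n^\vee(\phi)$. For $z\in Z^1(\WF,T_\phi^\vee)$ put
$\varphi_z=z\cdot j_\phi$. Any other lift of $\bar\phi$ from the $\IF$-invariants of
$(L^\vee)_\Sc$ gives the same $L^\vee$-conjugacy class. Indeed, two such lifts differ
by an element of a torus on which $1-\phi$ is surjective, by ellipticity. Thus
\begin{equation}\label{eq:can}
\text{the class of $\varphi_z$ in $\Phi(L)$ depends only on $(L,T,\theta_z)$.}
\end{equation}

Let $\theta=\theta_z$ have depth zero. For an absolute root $\alpha$ with field of
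definition $F_\alpha$, put
$\theta_\alpha=\theta\circ N_{F_\alpha/F}\circ\alpha^\vee$. Then
$\varphi_z(\mathbf W_{F_\alpha})$ acts on the root line of $\alpha^\vee$ in
$\mr{Lie}(G^\vee)$ by $\theta_\alpha\varepsilon_\alpha$, where $\varepsilon_\alpha$
is the sign character by which $j_\phi$ acts.

Over each $\beta\in\Sigma$ lies either one $\IF$-orbit of absolute roots $\alpha$,
or that orbit and a second one, of roots $\alpha+\alpha'$ with
$\alpha'\in\IF\alpha$. Let $b$ be the sum of the elements of $\IF\alpha^\vee$. The
coroots in $\Phi^\vee$ with direction $\beta$ are $b$ in the first case, and $b,2b$
in the second. The character $\varepsilon_\alpha$ is unramified, while
$\varepsilon_{\alpha+\alpha'}$ agrees on inertia with the character of the ramified
quadratic extension $F_\alpha/F_{\alpha+\alpha'}$. So the first orbit contributes a
line to $\mr{Lie}(G^\vee)^{\varphi_z(\IF)}$ if and only if $b$ is singular. The
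second does so if and only if $2b$ is singular and $b$ is not, in which case we call
$\beta$ \emph{exceptional}. This forces $p\neq2$. In particular
\begin{equation}\label{eq:sing}
\text{the roots of $Z_{G^\vee}(\varphi_z(\IF))^\circ$ have the same directions as
the singular coroots.}
\end{equation}

\begin{lem}\label{lem:par}
The parameter $\varphi_z$ is discrete for $L$ if and only if $\theta$ is
non-singular. In that case $T^\vee$ is the centralizer of
$Z_{L^\vee}(\varphi_z(\IF))^\circ$. Up to $G^\vee$-conjugacy, every pair consisting
of a depth-zero parameter $\varphi:\WF\to{}^LG$ and a Levi subgroup in which it is
discrete has this form.
\end{lem}
\begin{proof}
Let $\varphi$ be discrete in ${}^LL$. The image of a generator of $\IF/\PF$
stabilizes a Borel pair of $(G^{\vee,\PF})^\circ$ \cite[7.5]{Ste}. After conjugation
this is the standard pair, and then $\varphi(\IF)\subset T^\vee\rtimes\IF$. The torus
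$(T^{\vee,\IF})^\circ$ has centralizer $T^\vee$, so it is maximal in
$Z_{G^\vee}(\varphi(\IF))$. Conjugating in the latter group, we arrange that it
contains $(Z(L^\vee)^{\varphi(\WF)})^\circ$, whence $T^\vee\subset L^\vee$.

By discreteness, $\varphi(\sigma)$ has finitely many fixed points on the derived
group of $Z_{L^\vee}(\varphi(\IF))^\circ$. That derived group is therefore trivial
\cite[10.12]{Ste}. So $\varphi(\sigma)$ normalizes $T^\vee$ and acts on it by an
element of $W\sigma$, which is elliptic for $L$. Hence $\varphi$ is conjugate to
some $\varphi_z$. The remaining claims follow from \eqref{eq:sing} for $L$.
\end{proof}

\section{An equivariant LLC on the cuspidal level}\label{sec:cusp}

Fix one frame for each $W$-orbit of pairs $(\bar\phi,\eta)$. For such a frame put
$N^\vee=\bar T^\vee n^\vee(C_\eta)\subset\bar G^\vee$. An element $s=u\,n^\vee(c)$ of
this group conjugates $\varphi_z$ to $\varphi_{sz}$, where $sz=\partial u\cdot c(z)$.
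By Lemma \ref{lem:frame} the groups $N$ and $N^\vee$ have the same image in $W$.
Let $\mc N=N\times_WN^\vee$ be their fibre product. For a Levi subgroup $M\supset L$
let $\mc N_M$ be the part of $\mc N$ over $W_M$.

\begin{prop}\label{prop:line}
There are lines $\ell_z$, for $z\in Z^1(\WF,T_\phi^\vee)$, and an action
$(g,s):\ell_z\to\ell_{sz}$ of $\mc N$, such that:
\enuma{
\item $T\times\bar T^{\vee,+}$ acts on $\ell_z$ by $\theta_z\boxtimes\eta^{-1}$.
\item Let $M$ be $L$ or $G$, and let $z_0\in Z^1(\WF,Z(M^\vee))$ correspond to the
character $\chi$ of $M$. Then $\ell_{z_0z}\cong\chi\otimes\ell_z$, equivariantly
for $\mc N_M$.
}
\end{prop}
\begin{proof}
Let $\ell_z$ be the line of Lemma \ref{lem:C}(b) for the character
$\vartheta_z(\epsilon)=\theta_z(n(\epsilon))\,\eta(n^\vee(\epsilon))$ of $C_0$. For
$g=t\,n(c)$ and $s=u\,n^\vee(c)$, let $(g,s)$ act by
\begin{equation}\label{eq:action}
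\langle sz,(t,c\mu-\mu)\rangle\;(c\mu)(u)^{-1}\cdot c\;:\ \ell_z\to\ell_{sz}.
\end{equation}
Let $(g',s')$ be a second element, given by $(t',u',c')$. The product is given by
$(t\,c(t'),u\,c(u'),cc')$. Its scalar at $z$ is
\[
\langle ss'z,(t,c\mu-\mu)\rangle\;\langle ss'z,c(t',c'\mu-\mu)\rangle\;
(cc'\mu)(u)^{-1}(c'\mu)(u')^{-1}.
\]
Since $ss'z=\partial u\cdot c(s'z)$, Lemma \ref{lem:pair} shows that the second
factor is $(cc'\mu-c\mu)(u)\,\langle s'z,(t',c'\mu-\mu)\rangle$. So the whole is the
scalar of $(g,s)$ at $s'z$ times that of $(g',s')$ at $z$, and the group of triples
$(t,u,c)$ acts. The triples that represent $1\in\mc N$ are
$(n(\epsilon),n^\vee(\epsilon),\epsilon)$ with $\epsilon\in C_0$. They act by
$\vartheta_z(\epsilon)^2=1$. This gives the action, and (a) is the case $c=1$.

(b) By Lemma \ref{lem:C}(a) for $W_M$ we can take $c\in\tW_M$. On the blocks of $M$,
the characters $\vartheta_z$ and $\vartheta_{z_0z}$ agree, because $\chi$ is trivial
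on $M_\Sc$. For any other block $B$, the line $\ell_B$ is spanned by
$\sum_{\beta\in B\cap\Sigma^+}e_\beta$, and $c$ permutes these vectors. This
identifies $\ell_z$ with $\ell_{z_0z}$, compatibly with $c$. It remains to see that
$\langle z_0,(t,c\mu-\mu)\rangle=\chi(g)$. Both $n(c)$ and $c\mu-\mu$ come from
$\mc M_\Sc$. So we may pass to a z-extension and assume that the derived group of
$\mc M$ is simply connected. Then the identity is functoriality of the pairing for
$\mc T\to\mc M/\mc M_\Sc$.
\end{proof}

Let $H$ be a normal subgroup of finite index in a group $H'$, and let $\tau$ be an
irreducible representation of $H$. Then
\[
\mc E(\tau)=\{(g,A)\in H'\times\mr{GL}(\tau):A\tau(h)A^{-1}=\tau(ghg^{-1})\
\forall h\}\big/\{(h,\tau(h)):h\in H\}
\]
is a central extension of $(H'/H)_\tau$ by $\C^\times$. Its twisted group algebra is
$\End_{H'}(\ind_H^{H'}\tau)$. We use this for $L\subset N_G(L)$, and for
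$S_\varphi^{L+}$ inside the normalizer of $L^\vee$ in $S_\varphi^+$. As usual we
identify $W(G,L)=N_G(L)/L$ with its dual counterpart.

\begin{thm}\label{thm:cusp}
There is a $W(G,L)\ltimes\Xo(L)$-equivariant bijection
$\Irr^0_{\mr{cusp}}(L)_{ns}\to\Phi^0_{\mr{cusp}}(L)_{ns}$,
$\tau\mapsto(\varphi,\rho)$, such that $\varphi=\varphi_z$ if
$\tau\in\Pi(L,T,\theta_z)$. It comes with isomorphisms of extensions
$\mc E(\tau)\cong\mc E(\rho)$, compatible with conjugation and with twists by
$\Xo(G)$.
\end{thm}
\begin{proof}
Take a chosen frame and a cocycle $z$ such that $\theta_z$ is non-singular of depth
zero. Let $\varrho$ be an irreducible representation of the stabilizer $N^\vee_{L,z}$
on which $\bar T^{\vee,+}$ acts by $\eta$. The group $\mc N_{L,z}$ acts on
$\ell_z\otimes\varrho$. By Proposition \ref{prop:line}(a) this action descends to its
quotient $N_{L,\theta_z}$, and $T$ acts by $\theta_z$. Each such irreducible
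representation of $N_{L,\theta_z}$ arises from exactly one $\varrho$. We match
\[
\tau=\tau(\theta_z,\ell_z\otimes\varrho)\quad\longleftrightarrow\quad
(\varphi,\rho)=\big(\varphi_z,\ind_{N^\vee_{L,z}}^{S^{L+}_\varphi}\varrho\big).
\]
By Proposition \ref{prop:packet} and Lemma \ref{lem:frame}, the $G$-classes of pairs
$(L,\tau)$ are indexed by the chosen frames together with the $\mc N$-orbits of
pairs $(z,\varrho)$. The same is true on the right. Indeed, by Lemma \ref{lem:par}
an element that conjugates one pair $({}^LL,\varphi_z)$ to another normalizes
$T^\vee$ and maps to $W$. In particular $\bar T^{\vee,+}$ is normal in
$S^{L+}_\varphi$, and $N^\vee_{L,z}$ is the stabilizer of $\eta$, so Clifford theory
applies. On both sides the stabilizer in $W(G,L)$ is
$\mc N_{z,\varrho}/\mc N_{L,z}$. Hence the matching extends to a $W(G,L)$-equivariant
bijection.

Let $(g,s)\in\mc N_z$, and let $A$ be an operator on $\varrho$ that implements
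conjugation by $s$. By induction it gives an operator on $\rho$ that implements $s$.
It also gives the operator
\[
f\otimes v\otimes v'\mapsto g\cdot f\otimes(g,s)v\otimes Av'
\]
on $\tau$, which implements $g$. Both assignments are multiplicative, and linear in
$A$. For $(g,s)\in\mc N_{L,z}$ and $A=\varrho(s)$ they give $\rho(s)$ and $\tau(g)$.
So they induce $\mc E(\rho)\cong\mc E(\tau)$, equivariantly for $\mc N$. The claims
about twists follow from Lemma \ref{lem:kappa}(c) and Proposition \ref{prop:line}(b).
\end{proof}

\section{Reducibility points}\label{sec:red}

\begin{thm}\label{thm:red}
Let $P=LU$ be a maximal parabolic subgroup of $G$. Let $\tau\in\Pi(L,T,\theta)$ have
parameter $\varphi$, and suppose that $|\theta|$ does not extend to a character of
$G$. Then $\II_P^G\tau$ is reducible if and only if $q$ is an eigenvalue of
$\varphi(\sigma)$ on $\mr{Lie}(G^\vee)^{\varphi(\IF)}$.
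\end{thm}

\subsection{Preliminaries}

Fix a nontrivial character $\psi$ of $k$. If $O$ is the Frobenius orbit of
$b\in X_*(\ms T)$, we put
\[
\mr g(O)=-\sum\nolimits_{y\in k_{|O|}^\times}\psi(\mr{tr}\,y)\,\theta_b(y)^{-1},
\qquad\omega(O)=\mr g(O)/|\mr g(O)|.
\]
We extend this multiplicatively to Frobenius-stable formal sums $I$ of
cocharacters, and we write $\bar I$ for the image of $I$ under $b\mapsto-b$. Besides
the Hasse--Davenport relation we use $\omega(O)\omega(\bar O)=\theta_b(-1)$ and
Stickelberger's formula. The latter concerns the case where $|O|=2e$ and $\theta_b$
is trivial on $k_e^\times$. For $\delta\neq0$ with $\delta^{q^e}=-\delta$, summing
over the cosets of $k_e^\times$ gives
\begin{equation}\label{eq:stick}
\omega(O)=-\theta_b(\delta)\text{ if $b$ is not singular},\qquad
\omega(O)=\theta_b(\delta)=1\text{ if it is.}
\end{equation}

In Theorem \ref{thm:red}, reducibility means that Harish-Chandra's $\mu$-function
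has a pole \cite[\S5.4]{Sil}. The intertwining integrals for $G$ and $G_\Sc$ are the
same, so we may assume that $\mc G$ is simply connected.

The $\sigma$-fixed points in the apartment of $\mc T$ over $\breve F$ then form a
line $\LL$. Fix a facet $\mf f$ that is open in $\LL$. Its reductive quotient is
$\ms L$. Each wall has a coroot $\pm b\in\Phi^\vee$, namely that of the reductive
quotient at its generic points. If a direction carries two coroots $b,2b$, they
alternate. Call a wall singular if its coroot is.

The singular walls are permuted by $\sigma$ and by their own reflections. None is
parallel to $\LL$, because $\theta$ is non-singular. So $\sigma$ preserves a positive
system of singular directions, and it is transitive on the simple ones because
$\dim\LL=1$. If there are singular walls, they thus form an affine Coxeter
arrangement of type $A_1^d$ or $A_2^d$, whose factors are permuted cyclically. Let
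$y_0,y_1$ be the points nearest to $\mf f$, on either side, where they meet $\LL$.
\begin{itemize}
\item In type $A_1^d$, each $y_i$ lies on $d$ singular walls.
\item In type $A_2^d$, the line $\LL$ runs along an altitude of a triangle in each
factor. One point, say $y_0$, lies on $3d$ singular walls, and $y_1$ lies on $d$.
\end{itemize}
Let $\beta\in\Sigma$ be the direction of the highest root of one factor. Let
$\alpha$ be an absolute root in the first $\IF$-orbit over $\beta$, and $\nu$ the
image of $\alpha^\vee$ in the translation lattice $X_*(\mc T)_{\IF}$ of the affine
Weyl group $W_\af$. Write $\Nm=1+\sigma+\dots+\sigma^{d-1}$. Let $s_i'$ be the
product of the reflections in the $d$ walls through $y_i$ with directions
$\sigma^j\beta$. It commutes with $\sigma$, fixes $\theta_0$ and reflects $\LL$ in
$y_i$. After replacing $\beta$ by $-\beta$ if necessary,
\begin{equation}\label{eq:lambda}
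\lambda:=s_0's_1'=\Nm\nu,\quad\text{or }\lambda=2\Nm\nu\text{ if $\beta$ is
exceptional.}
\end{equation}
The exceptional case only occurs in type $A_1^d$.

Choose a constituent $\kappa_1$ of $\kappa$ on which some $KT$-map
$\kappa_\theta\to\tau$ is nonzero. Choose a rational pinning of $\ms L$ for which
$\kappa_1$ is generic, in the sense of Appendix \ref{app}. The parahoric subgroup
$G_{\mf f}$ and $\kappa_1$ form a cover of $(K,\kappa_1)$ \cite{Mor2}. Let $\mc H$ be
its Hecke algebra, acting on the functor $\Hom_{G_{\mf f}}(\kappa_1,-)$. If
$g\in N_G(L)$ preserves $\LL$, the pinning and $\kappa_1$, let $[g]\in\mc H$ be the
element with support $G_{\mf f}gG_{\mf f}$ given by the operator that implements $g$
and fixes the Whittaker vectors.

In rank one, Morris's theorem (\cite[Theorem 7.12]{Mor1}, see also
\cite[Theorem 5.3.6]{AFMO}) says the following. Call a vertex $y\in\LL$
\emph{relevant} if Harish-Chandra induction of $\kappa_1$ to the reductive quotient
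$\ms G_y(k)$ gives two constituents, whose degrees have a ratio $q_y>1$. If no vertex
is relevant, $\mc H$ is a twisted group algebra of a discrete group of isometries of
$\LL$. Otherwise it is the crossed product with a finite group of an Iwahori--Hecke
algebra $\mc H^\circ$, with one generator $T_y$ for each of the two relevant vertices
next to $\mf f$. Here $(T_y+1)(T_y-q_y)=0$, and $T_y$ is the generator of the finite
Hecke algebra at $y$, transported along $\LL$ by averaging operators.

By Corollary \ref{cor:fin}, $y$ is relevant if and only if it lies on $h>0$ singular
walls, and then $q_y=q^h$. Suppose that there are no singular walls. Then the module
of $\II_P^G\tau$ is induced from a non-unitary character of the translations. Its
weights are distinct and are permuted transitively by invertible elements, so it is
irreducible. By \eqref{eq:sing} this proves Theorem \ref{thm:red} in that case. From
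now on singular walls exist, and we write $T_i,q_i$ for $T_{y_i},q_{y_i}$.

\subsection{The eigenvalue of a translation}

Let $\mc T'\subset\mc L$ lift the torus of the pinning. It is conjugate to $\mc T$
under $\breve K$, and we use this to identify the two tori over $\breve F$. Their
Frobenius maps $\sigma'$ and $\sigma$ differ by an element of the Weyl group $W_J$
of $\ms L$. The pinning determines a $\sigma'$-stable alcove $\mf a$ with face
$\mf f$, and $J$ is the set of its simple affine roots that vanish on $\mf f$.

Extend the pinning $\sigma'$-equivariantly to all simple affine roots. This gives
Tits lifts $n(w)$, for $w\in W_\af$, in the group
$\Omega=N_{\breve G}(\mc T')/\breve T'_{0+}$. The braid relations hold because they
can be checked in the reductive quotients. As in the finite case, if $w$ maps one
simple root to another, then $n(w)$ matches their root vectors. Let $I(w)$ be the
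formal sum of the coroots of the positive affine roots made negative by $w$, one for
each wall.

Let $s_i$ be the element of $W_Js_i'$ that preserves $J$. Then $s_0s_1=\lambda$,
because both sides preserve $J$ and they agree modulo $W_J$. The element $n(\lambda)$
lies in the torus and preserves the pinning, so it centralizes $\ms L$. It is
therefore also an element of $T/T_{0+}$, and it acts on $\kappa_\theta$ by the scalar
$\theta(n(\lambda))$. Put
\[
\xi=\theta(n(\lambda))\,\omega(I(\lambda))^{-1}.
\]

\begin{lem}\label{lem:xi}
The representation $\II_P^G\tau$ is reducible if and only if $\xi^{\pm1}$ is
$(q_0q_1)^{1/2}$ or $-(q_0/q_1)^{1/2}$.
\end{lem}
\begin{proof}
Slide $\mf a$ along $\LL$ until it touches $y_i$. The result is $w\mf a$ with
$w\in W_\af^{\sigma'}$, and $s_i=wvw^{-1}$ with additive lengths. By means of $n(w)$
we get a rational pinning of $\ms G_{y_i}$ that extends the one of $\ms L$. Corollary
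\ref{cor:fin} then gives
\[
T_i\doteq-\sgn(s_i)\,\omega(wI(v))^{-1}\,[n(w)n(v)n(w)^{-1}],
\]
where $\sgn$ is the sign character of the Coxeter group $W_\af^{\sigma'}$. The sum
$I=I(w^{-1})$ comes from the walls that cross $\LL$ between $\mf f$ and $y_i$, so it
is stable under $W_J$ and $\sigma$. With $t=\prod_{b\in I}b(-1)$ we have
\[
n(s_i)=n(w)n(v)n(w)^{-1}t,\qquad I(s_i)=I+wI(v)+s_i'\bar I.
\]
Here $t$ is central in $\ms L$, and $\omega(I)\omega(s_i'\bar I)=\theta_0(t)=\pm1$
because $s_i'$ fixes $\theta_0$. Hence
$T_i\doteq-\sgn(s_i)\,\omega(I(s_i))^{-1}[n(s_i)]$. The lengths of $s_0$ and $s_1$ add,
and $\sgn(\lambda)=1$. Therefore
\[
T_0T_1\doteq\omega(I(\lambda))^{-1}[n(\lambda)].
\]
The Hecke algebra of $(K,\kappa_1)$ in $L$ is $\C[\Z]$, as $\mc G$ is simply connected.
By \cite[\S\S7--8]{BK} the module of $\II_P^G\tau$ is induced from a character of it.
So it is a two-dimensional principal series module for $\mc H^\circ$, on which
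$(q_0q_1)^{-1/2}T_0T_1$ has eigenvalues $(c\xi)^{\pm1}$. Here $c>0$ does not change
under unramified twists. For unitary $\tau$ the two eigenvalues, which come from
$\tau$ and its conjugate, have equal moduli. Hence $c=1$.

Our hypothesis says that $|\xi|\neq1$. The module is reducible for $\mc H^\circ$ if and
only if $\xi$ comes from a character $T_i\mapsto-1$ or $q_i$, which gives the stated
values. In that case it has a unique proper nonzero $\mc H^\circ$-submodule, and this
is stable under $\mc H$.
\end{proof}

\subsection{Comparison with the Galois side}

Let $\xi^\vee$ be the eigenvalue of $\varphi(\sigma)^d$ on the root line with
direction $\beta$ in $\mr{Lie}(G^\vee)^{\varphi(\IF)}$.

\begin{lem}\label{lem:xidual}
We have $\xi=\xi^\vee$ in type $A_1^d$, and $\xi=-\xi^\vee$ in type $A_2^d$.
\end{lem}
\begin{proof}
\emph{Step 1: formal Gauss sums.} Adjoin to $\Omega$ commuting symbols $\gamma_b$
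$(b\in\Phi^\vee)$, on which $\Omega$ acts through $W$, subject to
$\gamma_b\gamma_{-b}=b(-1)$. Put $r(w)=n(w)\gamma^{-I(w)}$. This is multiplicative
when lengths add, and $r(s)^2=1$ for simple reflections $s$. So $r$ is a homomorphism
on $W_\af$. It maps the translations to the abelian group $A$ generated by
$A_0=\breve T/\breve T_{0+}$ and the $\gamma_b$. There it commutes with $W$ and with
$\sigma'$, hence with $\sigma$.

Extend $\theta$ to $A^\sigma$ by setting $\theta(\gamma^O)=\omega(O)$ for the
$\sigma$-orbits $O\neq\bar O$. This respects the relations, because
$\omega(O)\omega(\bar O)=\theta_b(-1)$. Then $\xi=\theta(r(\lambda))$. By
\eqref{eq:lambda}, $\xi$ equals
\[
\xi_1=\theta(\Nm r(\nu)),
\]
or $\xi_1^2$ in the exceptional case.

An orbit $O=\bar O$ belongs to $\mc L$, so it is not singular, and \eqref{eq:stick}
gives $\theta(\gamma^O)=\theta_b(\delta)=-\omega(O)$. Note that $\phi^{|O|}$ is $-1$
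on a symmetric block and $1$ on the others. Let $\omega_d$ be the version of $\omega$
for the field $k_d$ and the character $\theta_0\circ\Nm$. For every $\sigma^d$-orbit
$O$, the Hasse--Davenport relation now gives
\begin{equation}\label{eq:HD}
\theta(\Nm\gamma^O)=\varsigma(O)\,\omega_d(O),
\end{equation}
where $\varsigma(O)$ is the sign by which $\phi^{d|O|}$ acts on the corresponding
vectors $e_{\beta'}$.

\emph{Step 2: the element $n(\nu)$.} We also view $\nu$ as a root of
$(G^{\vee,\IF})^\circ$. The sum $I(\nu)$ lies on one side of the hyperplane
$\nu^\perp$, and there it has $|\langle\nu,\beta'\rangle|$ terms in each direction
$\beta'$. Write $I(\nu)=I_\beta+I'$, where $I_\beta$ consists of the two terms
proportional to $\beta$. The sum $I'$ is stable under $\sigma^d$ and under the
involution $\jmath=-s_\beta$, which has no fixed points on it. Choose
$\delta_b\in\bar k^\times$, for $b$ in $I'$, such that
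$\delta_{\sigma^db}=\delta_b^{q^d}$ and $\delta_{\jmath b}=-\delta_b$. Put
$t_\delta=\prod_{b\in I'}b(\delta_b)\in\ms T(k_d)$.

Let $A_\beta\subset A_0$ be the image of the torus of the rank one subgroup for
$\beta$. Since $\mc G$ is simply connected, $\alpha^\vee$ and the norm identify
$A_\beta$ with $\breve F_\alpha^\times$ modulo principal units. Let $B\subset A$ be
generated by $A_\beta$, the $\gamma_b$ with $b$ proportional to $\beta$, and all
$\gamma_b/\gamma_{s_\beta b}$. The cocharacters $b-s_\beta b$ take values in
$A_\beta$, so the defining relations show that $B\cap A_0=A_\beta$.

The translation $\nu$ is a product of two reflections with direction $\beta$. Each is
conjugate to a simple reflection and $r$ is a homomorphism, so $r(\nu)\in B$. Further
\[
\gamma_b\gamma_{\jmath b}\equiv(s_\beta b)(-1)\equiv
b(\delta_b)\,(\jmath b)(-\delta_b)\pmod B.
\]
Hence $n(\nu)t_\delta^{-1}\in B\cap A_0=A_\beta$. This element is fixed by $\sigma^d$
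and lifts $\nu$, so it comes from a uniformizer $\varpi_\alpha$ of $F_\alpha$. Thus
\begin{equation}\label{eq:nnu}
\theta(\Nm n(\nu))=\theta_\alpha(\varpi_\alpha)\,\theta_0(\Nm t_\delta).
\end{equation}

\emph{Step 3: counting orbits.} Let $O$ run through the $\sigma^d$-orbits in $I'$,
with multiplicities. Since $s_\beta$ fixes $\theta_0\circ\Nm$, the characters
attached to $b$ and $\jmath b$ are mutually inverse. So a pair $O\neq\jmath O$
contributes the same sign to $\omega_d(I')$ and to $\theta_0(\Nm t_\delta)$. By
\eqref{eq:stick}, an orbit $O=\jmath O$ contributes opposite signs, unless it is
singular. In type $A_1^d$ no $O$ is singular. In type $A_2^d$ exactly one is, given by
the two simple roots of our factor, and it is $\jmath$-stable. Modulo two, the number
of $\jmath$-stable orbits equals the number of all orbits, and $\sum|O|$ is even. So
\eqref{eq:HD} and \eqref{eq:nnu} give
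\[
\xi_1=\pm\,\theta_\alpha(\varpi_\alpha)\,\omega_d(I_\beta)^{-1}
\prod\nolimits_O(-1)^{|O|-1}\varsigma(O),
\]
with the minus sign in type $A_2^d$. The last product is
$\prod_{j>0}\det(\phi^d|V_j)^j$. Now $n^\vee$ is the homomorphism of \S\ref{sec:mon}
for a $\sigma$-stable pinning of $(G^{\vee,\IF})^\circ$. By Lemma \ref{lem:sign} the
product therefore equals $\varepsilon_\alpha(\varpi_\alpha)$.

If $\beta$ is not exceptional, then $\omega_d(I_\beta)=1$ and
$\xi^\vee=(\theta_\alpha\varepsilon_\alpha)(\varpi_\alpha)$, so we are done. If it is
exceptional, then $\omega_d(I_\beta)$ is a normalized quadratic Gauss sum, with square
$\theta_\alpha(-1)$. Hence
\[
\xi=\xi_1^2=\theta_\alpha(-\varpi_\alpha^2)=
(\theta_\alpha\varepsilon_\alpha)(N_{F_\alpha/F_{\alpha+\alpha'}}\varpi_\alpha).
\]
This is $\xi^\vee$, because the root line of $(\alpha+\alpha')^\vee$ is the bracket of
those of $\alpha^\vee$ and $\alpha'^\vee$.
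\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:red}]
On the Cartan subalgebra of $\mr{Lie}(G^\vee)^{\varphi(\IF)}$, the eigenvalues of
$\varphi(\sigma)$ are roots of unity. Those on the negative root lines are inverse to
those on the positive ones. On the latter its characteristic polynomial is
$X^d-\xi^\vee$ in type $A_1^d$. In type $A_2^d$ it is
$(X^d-\xi^\vee)(X^{2d}+\xi^\vee)$, because $\varphi(\sigma)^d$ exchanges the two simple
root lines of a factor, with determinant $\xi^\vee$. By Lemma \ref{lem:xidual}, $q$ is
an eigenvalue if and only if $\xi^{\pm1}=q^d$, respectively
$\xi^{\pm1}\in\{q^{2d},-q^d\}$. Since $|\xi|\neq1$, these are the conditions of Lemma
\ref{lem:xi} for $(q_0,q_1)=(q^d,q^d)$, respectively $(q^{3d},q^d)$.
\end{proof}

\begin{rem}
The sign $\varepsilon_\alpha$ does occur. For
$L=\mr{GL}_1\times\mr{SL}_2\subset\mr{Sp}_4$ and $\alpha$ the long root orthogonal to
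$L$, it is nontrivial. The reducibility points for $G$ then differ by an unramified
quadratic twist from those of the principal series of $\theta$ for the subgroup
$\mr{SL}_2\times\mr U_1$.
\end{rem}

\section{Equivalences between module categories}\label{sec:equiv}

\subsection{Preliminaries}

Let $\mf t=\mf t_\R\otimes\C$, and let $W(R)\rtimes\Gamma$ be a finite group of
automorphisms of $\mf t_\R$. Here $W(R)$ is a reflection group, $R$ is an invariant
set of linear forms with two elements $\pm\alpha$ for each reflecting hyperplane, and
$\Gamma$ preserves a positive system $R^+$. The algebra
$\HH^\circ=\mc O(\mf t)\otimes\C[W(R)]$ is defined by
\[
fs_\alpha-s_\alpha\cdot s_\alpha(f)=\log q\cdot(f-s_\alpha(f))/\alpha
\qquad(\alpha\text{ simple}).
\]
For a central extension $\mc E$ of $\Gamma$ by $\C^\times$, let $\HH(R^+,\mc E)$ be the
crossed product of $\HH^\circ$ with the twisted group algebra of $\mc E$. We write
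$\Mod_\R$ for the category of finite-dimensional right modules with weights in
$\mf t_\R$. Below,
$\mf t=\mr{Lie}\,\Xnr(L)=\mr{Lie}\,Z(L^\vee)^{\WF}$, and $\mf t_\R$ corresponds to the
positive characters. We say that $R$ has \emph{full rank} if its common kernel is
$\mr{Lie}\,\Xnr(G)$.

We quote two general theorems, each of which concerns only one side of the LLC. The
first holds for all Bernstein blocks. We have rescaled the roots, and moved the
reflections with parameter zero into $\Gamma$.

\begin{thm}[{\cite[Theorems B and C, Proposition 7.3]{Sol1}}]\label{thm:Sol}
Let $\tau\in\Irr(L)$ be unitary and supercuspidal, and put $\tau_x=\tau\otimes\exp x$.
\enuma{
\item Let $M$ be a Levi subgroup in which $L$ is maximal. The set of
$x\in\mf t_\R\setminus\mr{Lie}\,\Xnr(M)$ for which the induction of $\tau_x$ to $M$ is
reducible is empty or of the form $\{\alpha(x)=\pm\log q\}$. These forms $\pm\alpha$
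make up a set $R_\tau$ as above, and $W(G,L)_\tau=W(R_\tau)\rtimes\Gamma$.
\item For some $\mc E$, the category of finite length $G$-representations with cuspidal
support in $\{\tau_x:x\in\mf t_\R\}$ is equivalent to
$\Mod_\R\text{-}\HH(R_\tau^+,\mc E)$. The equivalence comes from an isomorphism between
the analytic localization $\HH^{\mr{an}}$ along $\mf t_\R$ and an algebra of
endomorphisms of the holomorphic family $\II_P^G\tau_x$, where $P$ is adapted to
$R_\tau^+$. This isomorphism is the identity on holomorphic functions.
\item These equivalences commute with parabolic induction and restriction, and they
preserve temperedness. An irreducible representation is essentially square-integrable
if and only if $R_\tau$ has full rank and its module is essentially discrete series.
}
\end{thm}

\begin{lem}\label{lem:norm}
One can take $\mc E=\mc E(\tau)|_\Gamma$, and normalize the equivalence so that, up to
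isomorphism, it depends only on $(G,L,\tau,R_\tau^+)$. It is then compatible with
conjugation and with twists by characters of $G$.
\end{lem}
\begin{proof}
An element $\tilde\gamma=(g,A)$ of $\mc E(\tau)$ over $\gamma\in\Gamma$ defines a
standard intertwining operator $J_{\tilde\gamma}$ on the family $\II_P^G\tau_x$. As
$\gamma$ preserves $R_\tau^+$, the $\mu$-functions of the roots it inverts have no zeros
or poles on $\mf t_\R$, and they are positive at $0$. So $J_{\tilde\gamma}$ is
holomorphic and invertible along $\mf t_\R$, and
$J_{\tilde\gamma}J_{\tilde\gamma'}\doteq J_{\tilde\gamma\tilde\gamma'}$ at $x=0$. The
elements of $\mc E$ over $\gamma$ act on functions as $\gamma$ does, so they are
multiples of $J_{\tilde\gamma}$ by invertible functions. Specializing at $0$, we get a
unique isomorphism $\mc E\cong\mc E(\tau)|_\Gamma$ for which these functions are
positive at $0$.

Two parabolic subgroups adapted to $R_\tau^+$ are related by such an invertible
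operator too. So two normalized isomorphisms differ by an automorphism of
$\HH^{\mr{an}}$ that fixes all functions. Over the meromorphic functions this algebra is
a twisted crossed product with $W(G,L)_\tau$. The group element $\hat s_\alpha$ is given
by $1+s_\alpha=(1+\hat s_\alpha)(\alpha+\log q)/\alpha$. Our automorphism multiplies the
group elements by a 1-cocycle $(u_w)$ of functions. Since it preserves $\HH^{\mr{an}}$,
the $u_w$ are holomorphic and invertible, and $\alpha$ divides $u_{s_\alpha}-1$. The
normalization gives $u_\gamma(0)=1$ for $\gamma\in\Gamma$. Hence $u_w(0)=1$ for all $w$,
and $(\log u_w)$ is an additive cocycle. It is a coboundary, so the automorphism is inner.
\end{proof}

The papers \cite{AMS1,AMS3,Sol2} use Arthur's subgroups of $(G^\vee)_\Sc$ instead of the
groups $S_\varphi^+$. This makes no difference. Both generate the same subgroup of
$\bar G^\vee$ together with $Z(\bar G^\vee)$, so our character $\zeta$ identifies their
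relevant representations. We pass from their left modules to right modules by taking
contragredient enhancements \cite[(14)]{AMS2}, as in \cite{SX}.

Let $(\varphi_b,\rho_b)\in\Phi^0_{\mr{cusp}}(L)_{ns}$ be bounded. Then $\mf t$ is a Cartan
subalgebra of $\mr{Lie}\,S^+_{\varphi_b}$. Let $R_{\varphi_b}$ be its root system. The
cuspidal unipotent class is trivial, so the graded Hecke algebra of
$(\varphi_b,\rho_b)$ has equal parameters. By \cite[Lemma 5.4]{AMS1} and
\cite[\S4]{AMS2} it is $\HH=\HH(R^+_{\varphi_b},\mc E(\rho_b)|_\Gamma)$.

\begin{thm}[{\cite{Lus1}, \cite[\S\S3--4]{AMS2}, \cite[\S\S2--3]{AMS3},
\cite[\S5, Appendix B]{Sol2}}]\label{thm:AMS}
\enuma{
\item The category $\Mod_{\mr{fl}}\text{-}\mc H(\mf s^\vee,q^{1/2})$ is the direct sum of
the categories $\Mod_\R\text{-}\HH$, over the conjugacy classes of bounded
$(\varphi_b,\rho_b)$ in the inertial class. This is compatible with conjugation, central
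twists, parabolic induction and restriction.
\item The irreducible objects $M(\varphi,\rho)$ of $\Mod_\R\text{-}\HH$ are naturally
parametrized by the $(\varphi,\rho)$ with cuspidal support $(\exp(x)\varphi_b,\rho_b)$ for
some $x\in\mf t_\R$. The central character is the orbit of $x$. Any irreducible
$\HH^\circ$-submodule determines $\varphi$.
\item $M(\varphi,\rho)$ is tempered if and only if $\varphi$ is bounded. The parameter
$\varphi$ is discrete if and only if $R_{\varphi_b}$ has full rank and $M(\varphi,\rho)$
is essentially discrete series.
\item Statements (g) and (h) of Theorem \ref{thm:1} hold for the modules
$M(\varphi,\rho)$ and induction from parabolic subalgebras.
\item The multiplicity of $M(\varphi',\rho')$ in the standard module of $(\varphi,\rho)$
is the multiplicity of the local system of $(\varphi,\rho)$ in the intersection
cohomology sheaves of $(\varphi',\rho')$, as in \cite[Conjecture 8.11]{Vog}.
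}
\end{thm}

Parts (a)--(c) are contained in \cite[Theorems 3.8 and 3.18]{AMS3} and their proofs, with
\cite[Lemma 3.18]{AMS2} for the last claim of (b). Part (d) is \cite[Lemma 3.19]{AMS3}
together with \cite[Lemma B.3, Proposition B.4]{Sol2}. For (e) see
\cite[\S5]{Sol2}.

\subsection{Proof of Theorem \ref{thm:2}}

Let $\tau\in\Irr^0_{\mr{cusp}}(L)_{ns}$ be unitary. Its image $(\varphi_b,\rho_b)$ under
Theorem \ref{thm:cusp} is bounded, and all bounded parameters arise in this way. The
parameter of $\tau_x$ sends $\sigma$ to $\exp(x)\varphi_b(\sigma)$.

Let $L$ be maximal in $M$ and let $x\in\mf t_\R$. The eigenvalues of $\varphi_b(\sigma)$
have modulus one. So $\exp(x)\varphi_b(\sigma)$ has the eigenvalue $q$ on
$\mr{Lie}(M^\vee)^{\varphi_b(\IF)}$ if and only if $\alpha(x)=\log q$ for a root
$\alpha\in R_{\varphi_b}$ that occurs in $M^\vee$. By Theorem \ref{thm:red} for all such
$M$, we have $R_\tau=R_{\varphi_b}$. Together with Theorem \ref{thm:cusp} this gives an
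isomorphism
\begin{equation}\label{eq:iso}
\HH(R_\tau^+,\mc E(\tau)|_\Gamma)\cong\HH(R_{\varphi_b}^+,\mc E(\rho_b)|_\Gamma),
\end{equation}
which is the identity on $\HH^\circ$. Combine it with Theorems \ref{thm:Sol}(b) and
\ref{thm:AMS}(a), and sum over the conjugacy classes of pairs $(L,\tau)$. This gives the
required equivalence. For a Levi subgroup $M$ we do the same, with the restriction of
\eqref{eq:iso} to the subalgebras for $W(M,L)_\tau$.

By Theorem \ref{thm:cusp} and Lemma \ref{lem:norm}, each of the three steps is compatible
with conjugation. So up to isomorphism the functor is independent of the representative
$(L,\tau,R_\tau^+)$. Given a parabolic subgroup with Levi factor $M$, we may therefore
choose $R_\tau^+$ adapted to it. Then \eqref{eq:iso} matches the parabolic subalgebras,
so the equivalences commute with induction. They also commute with its right adjoint,
which is parabolic restriction for the opposite parabolic subgroup.

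Finally let $\chi\in\Xo(G)$. Its unitary part transports all the data in \eqref{eq:iso},
again by Theorem \ref{thm:cusp} and Lemma \ref{lem:norm}. Its modulus acts on both sides
by the same translation of $\mf t$.\qed

\section{The correspondence and its properties}\label{sec:LLC}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Let $\pi(\varphi,\rho)$ be the representation that corresponds to $M(\varphi,\rho)$ under
Theorem \ref{thm:Sol}(b) and \eqref{eq:iso}, and likewise for Levi subgroups. By Theorems
\ref{thm:cusp} and \ref{thm:AMS}(b) this is a bijection. On supercuspidal representations
it is that of Theorem \ref{thm:cusp}.

(a) The parameter $\varphi_b$ is canonical by \eqref{eq:can}, and the $\HH^\circ$-module
attached to $\pi$ is canonical by Lemma \ref{lem:norm}. By Theorem \ref{thm:AMS}(b) these
determine $\varphi_\pi$.

(b) This follows from Theorem \ref{thm:2} and the naturality in Theorem \ref{thm:AMS}(b).

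(f) An irreducible module with weight $x$ is a quotient of the module induced from the
character $x$ of $\mc O(\mf t)$. The latter corresponds to $\II_P^G\tau_x$. Now apply
Theorem \ref{thm:AMS}(b).

(c) Let the cuspidal support of $\pi$ lie in $\Pi(L,T,\theta_z)$. Then $Z(G)$ acts on $\pi$
by $\theta_z$. By (f), $\varphi_\pi$ and $z$ differ only by factors that lift to
$(G^\vee)_\Sc$, namely $j_\phi$ and the $\mr{SL}_2(\C)$-part. Langlands' character is defined
by embedding $\mc G$ in a group with the same derived group whose centre is a torus,
lifting the parameter, and projecting to the dual of that centre. This projection kills
those factors. By functoriality of the LLC for tori, the result is $\theta_z|_{Z(G)}$.

(d), (e) Combine Theorems \ref{thm:Sol}(c) and \ref{thm:AMS}(c).

(g), (h) These follow from Theorem \ref{thm:AMS}(d), since the equivalences commute with
parabolic induction. The induced representation in (h) is standard by (d) for $M$.

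(i) By (h) the equivalence matches standard representations with standard modules. It
preserves multiplicities, so Theorem \ref{thm:AMS}(e) applies.
\end{proof}

\appendix

\section{Local coefficients over finite fields}\label{app}

Let $\ms G$ be a connected reductive $k$-group with a rational pinning. Let $\ms U$ and
$\ms U^-$ be the maximal unipotent subgroups, and $n(v)$ the Tits lifts. We also write
$\psi$ for the character of $\ms U^-(k)$ obtained by applying $\psi$ to minus the sum of
the simple root coordinates. Genericity refers to this character. Let $\mc W$ be the
space of functions on $\ms G(k)$ with $f(ug)=\psi(u)f(g)$ for $u\in\ms U^-(k)$.

Let $\ms L\ms U_J$ be the standard parabolic $k$-subgroup attached to a set $J$ of simple
roots. Right $\ms U_J(k)$-invariant functions in $\mc W$ are supported on the open Bruhat
cell. So restriction identifies their space with the Gelfand--Graev representation of
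$\ms L(k)$, which is multiplicity free. Let $v$ be a rational element of the Weyl group such
that $vJ$ consists of simple roots. Put
\[
(A_vf)(g)=\sum\nolimits_{u\in(\ms U\cap v\ms U^-v^{-1})(k)}f(gu\,n(v)).
\]
For a maximal torus $\ms T\subset\ms L$ and a character $\theta$ of $\ms T(k)$, the virtual
representation $\pm R_{\ms T}^{\ms L}\theta$ has exactly one generic constituent, with
multiplicity one. By multiplicity one there is a scalar $c_v(\theta)$ such that
$(A_vf)(1)=c_v(\theta)f(1)$ on that constituent. The group
$\ms U\cap v^{-1}\ms U^-v$ is normalized by $\ms L$. Let $I(v)$ be the formal sum of the
coroots of the roots of $\ms T$ in it, and $\sgn$ the sign character of the relative Weyl
group.

\begin{thm}\label{thm:gauss}
We have $c_v(\theta)=\sgn(v)\,\mr g(I(v))$.
\end{thm}

Before the proof we record a standard fact. Suppose that $\ms L$ is maximal, that
$v\neq1$, and that the generic constituent $\kappa_1$ is cuspidal. If its induction to
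$\ms G(k)$ is irreducible, then $A_v^*A_v$ is the scalar $|\ms U_J(k)|$. Otherwise the
induction is $\pi\oplus\pi'$, with $\pi$ generic. Then $A_v$ defines an element of a
two-dimensional Hecke algebra, with trace zero and with eigenvalues whose product has
modulus $|\ms U_J(k)|$. Hence
\begin{equation}\label{eq:HL}
|c_v(\theta)|^2=|\ms U_J(k)|,\quad\text{respectively}\quad
|c_v(\theta)|^2=|\ms U_J(k)|\,\dim\pi'/\dim\pi.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
By a regular embedding we may assume that the centre of $\ms G$ is connected. For a
character $\theta$ of $\ms T(k_m)$ let $Q_m(\theta)$ be the quotient of the two sides,
computed over $k_m$ with $\psi\circ\mr{tr}$. The scalars $c_v$ are multiplicative when
lengths add. They do not change when the generic constituent is replaced by its generic
cuspidal support.

\emph{Step 1: two easy cases.} If $\theta=1$, then $A_v$ acts on the Borel-invariant line
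of the Steinberg representation, so $Q_m(1)=1$. If $\ms T$ splits over $k_m$, we reduce to
$J=\emptyset$ and a simple reflection. Then $Q_m=1$, by the identity
\[
\begin{pmatrix}1&y\\0&1\end{pmatrix}\begin{pmatrix}0&1\\-1&0\end{pmatrix}=
\begin{pmatrix}1&0\\y^{-1}&1\end{pmatrix}\begin{pmatrix}-y&1\\0&-y^{-1}\end{pmatrix}.
\]

\emph{Step 2: $|Q_m(\theta)|=1$.} Take $m=1$. We have
$|\mr g(I(v))|^2=q^{\ell(v)-h}$, where $\ell(v)$ is the number of terms of $I(v)$ and $h$
the number of singular ones. This depends only on the geometric conjugacy class of
$(\ms T,\theta)$ in $\ms L$. A generic cuspidal representation has the form
$\pm R_{\ms T}\theta$ with $\theta$ in general position. By multiplicativity we may thus
assume that we are in the situation of \eqref{eq:HL}, with such a $\theta$ for $\ms L$.

If $h=0$, the induction is irreducible. Otherwise the dual centralizer $\ms H$ of $\theta$
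has relative semisimple rank one, so $|\ms H(k)|=|\ms T(k)|\,q^h(1+q^h)$. By
\cite[7.1, 10.7]{DL} the induction has degree $|\ms G(k)|_{p'}/|\ms T(k)|$, and $\pi$ has
degree $|\ms G(k)|_{p'}|\ms H(k)|_p/|\ms H(k)|_{p'}$. So $\dim\pi/\dim\pi'=q^h$, as required.

\emph{Step 3: dependence on $m$.} Write
$Q_m(\theta)=\sum_{t\in\ms T(k_m)}\hat Q_m(t)\theta(t)$. We claim that $\hat Q_m$ has values
in $\Z[e^{2\pi\sqrt{-1}/p},1/p]$. We also claim that, up to a sign depending only on $m$, it
is the trace function of one virtual $\ell$-adic sheaf on $\ms T$.

Indeed, $c_v(\theta)=(A_vf)(1)$, where $f$ extends the Bessel function
\[
l\mapsto\pm|(\ms U^-\cap\ms L)(k)|^{-1}\sum\nolimits_u\psi(u)^{-1}\,
R_{\ms T}^{\ms L}\theta(lu),
\]
with $u$ running through $(\ms U^-\cap\ms L)(k)$. Write
$R_{\ms T}^{\ms L}\theta(l)=\sum_tR(l,t)\theta(t)$. The character formula \cite[4.2]{DL}
shows that $R(l,t)\in\Z$. By Lusztig \cite{Lus2} and Shoji \cite[Theorem 5.5]{Sho}, the
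Deligne--Lusztig Green functions agree with those defined by character sheaves, for all
$p$ and $q$. Equivalently, over every $k_m$ the function $R$ is, up to sign, the trace
function of the intersection complex of $\ms L\times_{\ms T/W_J}\ms T$. Finally
\[
\mr g(O)^{-1}=q^{-|O|}\sum\nolimits_{y\in k_{|O|}^\times}
(1-\psi(-\mr{tr}\,y))\,\theta_b(y).
\]
So $\hat Q_m$ is obtained from $R$ and Artin--Schreier sheaves by products, Tate twists and
sums over fibres. This proves both claims.

\emph{Step 4: rigidity.} The sequences $a_m=\sum_in_i\lambda_i^m$, with $n_i\in\Z$ and
distinct $\lambda_i\in\C^\times$, form the group ring $\Z[\C^\times]$. If such a sequence is
nonzero and $|a_m|\in\{0,1\}$ for all $m$, then $a_m=\pm\lambda^m$. For $a\bar a$ is then a
nonzero idempotent of this ring, so it is $1$. The terms of largest and smallest modulus
show that all $|\lambda_i|=1$, and the constant term gives $\sum n_i^2=1$.

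By Steps 2 and 3 and Grothendieck's trace formula, this applies to
$\pm Q_m(\theta\circ N_{k_m/k})$. By Step 1 that sequence takes a value $\pm1$. Hence
$Q_1(\theta)$ is a root of unity, and the same holds for all values of all $Q_m$.

We now argue as in Higman's theorem on units of group rings. By Fourier inversion and
Step 3, the $\hat Q_m(t)$ are algebraic integers, because $p\nmid|\ms T(k_m)|$. By Parseval,
$\sum_t|\hat Q_m(t)|^2=1$ in every complex embedding. So $\hat Q_m$ is supported at one
point, where it has modulus one. Our remark on sequences thus applies to $\pm\hat Q_m(1)$,
which is nonzero when $k_m$ splits $\ms T$. Therefore $\hat Q_1$ is supported at $1$. This
means that $Q_1$ is constant, and $Q_1(1)=1$ by Step 1.
\end{proof}

\begin{cor}\label{cor:fin}
Let $\ms L$ be maximal, $v\neq1$, and $(\ms L,\ms T,\theta)$ a triple as in \S\ref{sec:DL}.
Let $h$ be the number of singular terms of $I(v)$. The induction of $\kappa_1$ has two
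constituents of different degrees if and only if $h>0$, and then their ratio is $q^h$. In
that case the generator $T$ of the Hecke algebra with $(T+1)(T-q^h)=0$ satisfies
\[
T\doteq-\sgn(v)\,\omega(I(v))^{-1}[n(v)].
\]
\end{cor}
\begin{proof}
Theorem \ref{thm:gauss} gives $|c_v(\theta)|^2=|\ms U_J(k)|\,q^{-h}$. With \eqref{eq:HL} this
proves the first claim, and it shows that the generic constituent is the larger one. Since
$T$ has trace zero, it acts there by $-1$. On the other hand $[n(v)]$ acts there by a
positive multiple of $c_v(\theta)$.
\end{proof}

\end{document}
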